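# Layer-by-layer condensation of an interacting Bose gas in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the condensate fraction of a weakly repulsive Bose gas in a harmonic trap and a one-dimensional optical lattice from the many-body Gibbs state, including tunnelling. Our error bounds survive the thermodynamic limit at fixed small coupling $g$ and are uniform down to zero tunnelling. The condensate, defined as the population of the low-energy modes, sets in as $(T_c-T)^{5/2}$ and turns to linear growth over a relative temperature range of order $g^{2/3}$. The layers fill one after another, at temperatures fixed by an explicit equation.

&nbsp;

The shape of a condensation curve depends on the dimensionality of a gas and on the forces between its atoms. A one-dimensional optical lattice changes both: it cuts a trapped cloud into planar layers, and it compresses each layer.

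Burger et al. [1] cooled $^{87}$Rb in such a potential. They found a lower transition temperature than in the bare trap and a much smoother rise of the condensate fraction. They modelled the layers as independent ideal gases with radial frequency $\omega$ and prescribed atom numbers $N_j$, so that layer $j$ holds

$$N_{0j}=\big(N_j-\zeta(2)(k_BT/\hbar\omega)^2\big)_+ \tag{1}$$

condensed atoms. Interactions and tunnelling were left open. Later work treated lattice gases in ideal-gas and mean-field approximations [2–4], and Thomas–Fermi layer populations at $T=0$ were given in [5]. Without a lattice, the semi-ideal two-gas model [6,7] predicts a thermal cloud that keeps growing as $N_0^{2/5}$, which has been observed [8]. These approximations come without error bounds.

Rigorous results for trapped gases at positive temperature concern the Gross–Pitaevskii limit [9], where the condensate fraction is that of the ideal gas, and mean-field limits whose interaction range is as large as the cloud [10,11]. For the uniform dilute gas, a recent preprint proves condensation at sufficiently low temperature [12]. These works establish the occupation of a single orbital, which we do not. They do not treat layers, or the onset of the condensate under short-range forces.

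In this letter we obtain the condensation curve of the interacting layered gas with vanishing *relative* error, from any fixed fraction of $T_c$ up to $1-T/T_c\gg g\ln(1/g)$. The curve has the form suggested by the semi-ideal model [7]. To our knowledge, this is its first derivation from a many-body Hamiltonian with short-range forces. We also determine when each layer fills, and we show in which situation Eqn. (1) is correct.

We use units with $\hbar=m=k_BT=1$ and keep the lowest lattice band. A position is $r=(x,j)\in\mathbb R^2\times\mathbb Z$, and integrals over $r$ include the sum over layers. The Hamiltonian is

$$H=\sum_a h_a+g\sum_{a<b}v(r_a-r_b),\qquad h=-\tfrac12\Delta_x+J(2-S-S^{-1})+V. \tag{2}$$

Here $S$ shifts by one layer, $V=\frac12\omega^2|x|^2+\kappa j^2$, and $v(x,j)=w(x)\delta_{j0}$. The function $w$ is continuous, nonnegative and positive definite, with $\int w=1$ and $m_2=\int|x|^2w<\infty$. A Gaussian is an example.

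We work in the grand-canonical state at chemical potential $\mu$. Its one-body density matrix is $\gamma$, its density is $\rho$, and $N=\operatorname{Tr}\gamma$. Let $P$ project on the modes with $h\le E$. We call the density $\rho_0$ of $P\gamma P$ the condensate density, and write $N_{0j}$ for its mass in layer $j$ and $N_0=\sum_jN_{0j}$. This is condensation in the generalized sense [13]. It includes quasi-condensates, as it must if $J=0$ is to be covered.

The thermal cloud is described by

$$\mathcal N=\frac{\sqrt\pi}{\omega^2\sqrt\kappa},\qquad F_s=\sum_{n\ge1}\frac{b(nJ)}{n^s},\qquad N_c=\mathcal NF_{5/2},\qquad \chi=\mathcal NF_{3/2}, \tag{3}$$

where $b(u)=e^{-2u}I_0(2u)$ and $I_0$ is the modified Bessel function. The Thomas–Fermi density and its populations are

$$\sigma=\frac{(\mu-V)_+}{g},\qquad \sigma_j=\frac{\pi(\mu-\kappa j^2)_+^2}{g\omega^2},\qquad N_{\rm TF}=\sum_j\sigma_j. \tag{4}$$

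Assume that $J$, $w(0)$, $m_2$ and $\kappa/\mu$ are at most $C_0$, that $0<\mu^3\le g$, and that $8\mu\le E\le1$. Put $\Lambda=\ln(1/\mu)$ and

$$\varepsilon=\frac{g\Lambda+\sqrt{\Lambda(\omega^2+J\kappa)}}{\mu},\qquad \tau=\frac\mu E+\varepsilon\Big(\frac E\mu\Big)^{3/2}. \tag{5}$$

Constants $c,C$ depend only on $C_0$, and $\asymp$ means equality up to such constants. Our main result is that, whenever $\mu,\varepsilon,\tau\le c$,

$$|N-N_c-\chi\mu-N_{\rm TF}|\le C(\varepsilon+\sqrt\mu)\,\chi\mu+C\sqrt\varepsilon\,N_{\rm TF}, \tag{6}$$

$$\sum_j|N_{0j}-\sigma_j|\le\|v*\rho_0-\sigma\|_1\le C\sqrt\tau\,N_{\rm TF}. \tag{7}$$

Thus $N_0$ is insensitive to the cutoff over a wide range. From here on we may take $E=\mu\varepsilon^{-2/5}$, which gives $\tau=2\varepsilon^{2/5}$. At any chemical potential below $\mu$, with the same $E$, one has $N_0\le CN_{\rm TF}(\mu)$.

Two further bounds describe images of the cloud. The mean number $N_{\rm out}$ of atoms in the region $V>\mu^{3/4}$ obeys

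$$|N_{\rm out}-N_c-\chi\mu|\le C(\varepsilon+\Lambda\mu^{1/8})\,\chi\mu. \tag{8}$$

The density $\hat\rho=\sum_a\delta_{r_a}$ of a single shot obeys

$$\Big\langle\int_{V\le5\mu}|v*\hat\rho-\sigma|\Big\rangle\le C\sqrt\varepsilon\,N_{\rm TF}, \tag{9}$$

so density fluctuations in the central peak are suppressed. All four bounds remain valid as $\omega,\kappa\to0$ at fixed $g$ and $\mu$.

We first apply them to a long stack. Let $\theta=N_c/N$ and $f=N_0/N$. Let $g\to0$ with $\omega^2+\kappa\le g^2$, with $\theta$ bounded away from zero, and with $1-\theta\gg g\ln(1/g)$.

The function $G(\mu)=\chi\mu+N_{\rm TF}(\mu)$ is convex and increasing, and $G(0)=0$. The root $\mu_*$ of $G=N-N_c$ satisfies $g\ln(1/g)\ll\mu_*=O(g^{2/5})$, so Eqn. (6) applies at $(1\pm\delta)\mu_*$ for any fixed small $\delta$. Since $N$ increases with $\mu$, it follows that $\mu/\mu_*\to1$. Also $\kappa\ll\mu$, so $N_{\rm TF}\simeq(16\sqrt\pi/15)\,\mathcal N\mu^{5/2}/g$. Eliminating $\mu$ between Eqns. (6) and (7) gives

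$$1-\theta=(1+o(1))\big(f+\eta\,\theta^{3/5}f^{2/5}\big),\qquad \eta=\frac{F_{3/2}}{F_{5/2}^{3/5}}\Big(\frac{15g}{16\sqrt\pi}\Big)^{2/5}. \tag{10}$$

This fixes $f$ with vanishing relative error.

With the temperature restored, $N_c=\sqrt\pi\,T^{5/2}F_{5/2}(J/T)/(\omega^2\sqrt\kappa)$, and we define $T_c$ by $N_c=N$. Because $b$ is decreasing, reducing the tunnelling lowers $T_c$. At $J=0$ we have $\theta=(T/T_c)^{5/2}$ and $\eta\approx1.70\,g^{2/5}$. For every $J\le C_0$, Eqn. (10) gives

$$f\simeq\Big(\frac{1-\theta}{\eta}\Big)^{5/2}\quad\text{for }1-\theta\ll\eta^{5/3},\qquad f\simeq1-\theta\quad\text{for }1-\theta\gg\eta^{5/3}. \tag{11}$$

The curve therefore has a smooth foot of width $\eta^{5/3}\propto g^{2/3}$, which is much wider than the excluded range $g\ln(1/g)$. At fixed $\theta<1$, Eqn. (8) also gives the leading interaction correction to the fraction of atoms in the central peak:

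$$1-\frac{N_{\rm out}}N=1-\theta-\eta\,\theta^{3/5}(1-\theta)^{2/5}+o(\eta). \tag{12}$$

Individual layers are resolved when the axial trap is steeper. Let $g\to0$ with $g\ln(1/g)\ll\kappa=O(g^{2/5})$ and $(\omega^2+J\kappa)\ln(1/g)\ll\kappa^2$. Fix $u>0$ and take $N=N_c+G(u\kappa)$. The same inversion gives $\mu/\kappa\to u$, and Eqn. (7) becomes

$$\sum_j\Big|\frac{g\omega^2}{\pi\kappa^2}N_{0j}-(u-j^2)_+^2\Big|\to0. \tag{13}$$

Layers $\pm j$ thus begin to fill when $u$ passes $j^2$. Since $\sum_{|i|<j}(j^2-i^2)^2=(16j^5-j)/15$, this happens at the temperature $T_j$ given by

$$N=\frac{\sqrt\pi}{\omega^2\sqrt\kappa}\Big[T_j^{5/2}F_{5/2}(J/T_j)+\kappa j^2\,T_j^{3/2}F_{3/2}(J/T_j)\Big]+\frac{\pi\kappa^2(16j^5-j)}{15g\omega^2}. \tag{14}$$

For $\kappa\asymp g^{2/5}$, successive $T_j$ differ by finite fractions of $T_c$. This sequence is caused by the repulsion. In an ideal gas at equilibrium, $\mu$ never passes the lowest level.

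We now prove Eqns. (6)–(9). The idea is to separate short from long exchange loops. The short loops are nearly ideal. The long ones can be treated on their own, with errors small compared with the energy of the condensate, even when the condensate is a tiny part of the cloud.

Let $B_t$ be a planar Brownian motion combined with a walk that jumps to each neighbouring layer at rate $J$. Its return density is $p_t=b(Jt)/2\pi t$, where $c(1+u)^{-1/2}\le b(u)\le1$. Hence $e^{-th}(r,r')\le1/2\pi t$. Direct summation over layers gives

$$\int e^{-tV}\le C\mathcal Nt^{-3/2}\quad(t\le1/\mu),\qquad N_{\rm TF}\asymp\mathcal N\mu^{5/2}/g. \tag{15}$$

In particular, the region $V\le E'$ has volume at most $C\mathcal NE'^{3/2}$ for $E'\ge\mu$.

A bridge of duration $n$ from $0$ to $0$ has mean zero, and

$$\mathbb E\,V(B_t)\le n(\omega^2+J\kappa). \tag{16}$$

In the plane this follows from the variance $t(n-t)/n$. Along the axis the bridge makes $q$ jumps in each direction, at uniform times, with weight $(nJ)^{2q}/q!^2$. Its variance given $q$ is at most $q/2$, and $\mathbb Eq^2=(nJ)^2$.

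For a signed measure $\alpha$ put $D(\alpha)=\iint v(r-r')\,d\alpha\,d\alpha$. Since $0\le\hat w\le1$, we have $D(\alpha)\ge\|v*\alpha\|_2^2$, and $D(\alpha)\le\|\alpha\|_2^2$ when $\alpha$ is a function.

We use Ginibre's loop representation [14]. Let $m^n_{r,r'}$ be the unnormalized measure of bridges $\xi$ from $r$ to $r'$ in integer time $n$, weighted by $\exp(n\mu-\int_0^nV(\xi))$. Such a path consists of $n$ legs and describes atoms at $\xi(s),\xi(1+s),\dots,\xi(n-1+s)$ for $0\le s<1$. A collection $\mathcal C$ of paths has atom number $N(\mathcal C)$, density $\hat\rho_s$ and pair energy

$$U(\mathcal C)=\frac g2\int_0^1\big[D(\hat\rho_s)-w(0)N(\mathcal C)\big]\,ds. \tag{17}$$

With $\nu=\sum_nn^{-1}\int dr\,m^n_{r,r}$ and $d\mathcal C=\sum_q\nu^{\otimes q}/q!$, the partition function and the density matrix are

$$\Xi=\int e^{-U}d\mathcal C,\qquad \gamma(r,r')=\sum_n\int dm^n_{r,r'}(\xi)\,\big\langle e^{-U(\xi|\mathcal C)}\big\rangle. \tag{18}$$

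Here $\langle\cdot\rangle$ refers to the law $e^{-U}d\mathcal C/\Xi$, and $U(\xi|\mathcal C)=U(\mathcal C\cup\xi)-U(\mathcal C)\ge0$. The $n$-th term of $\gamma(r,r)$ is the mean density of atoms in loops of length $n$. For every $s$, $\hat\rho_s$ has the law of the measured density $\hat\rho$.

Call a loop short if $n\le\ell=\lfloor1/\mu\rfloor$, and long otherwise. Write $\rho=\rho_S+\rho_L$ and $N=N_S+N_L$ accordingly. Dropping the interaction in Eqn. (18) gives

$$\rho_S\le\sum_{n\le\ell}\frac{e^{n\mu}}{2\pi n}\le C\Lambda. \tag{19}$$

The same bound holds in the gas of short loops alone, whose partition function we call $\Xi_S$.

The first step is a lower bound on $\Xi/\Xi_S$. As in variational treatments of loop gases [15], we use a Poisson trial process. Its loops have the single length $n=\lceil\Lambda/\varepsilon\mu\rceil$, which satisfies $\ell<n\le2\mu^{-3}$. They are free bridges, rooted with intensity $\sigma(r)/n$. The resulting intensity measure $\lambda$ has

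$$\frac{d\lambda}{d\nu}=\frac{\sigma(\xi(0))}{p_n}\exp\Big(\int_0^nV(\xi)-n\mu\Big).$$

We average over this process and, independently, over the gas of short loops. Jensen's inequality gives

$$\ln\frac{\Xi}{\Xi_S}\ge-\int\ln\frac{d\lambda}{d\nu}\,d\lambda-\mathbb E\,U_{\rm new},$$

where $U_{\rm new}$ collects all pair terms that involve a trial loop. By Eqn. (16) and $\ln(\sigma/p_n)\le C\Lambda$,

$$\int\ln\frac{d\lambda}{d\nu}\,d\lambda\le\int(V-\mu)\sigma+N_{\rm TF}\Big[\frac{C\Lambda}n+n(\omega^2+J\kappa)\Big].$$

The energy $\mathbb E\,U_{\rm new}$ has three parts.

- The mean trial density is $\sigma$ convolved with a probability measure. Distinct trial loops therefore contribute at most $\frac g2\|\sigma\|_2^2$.
- Two legs of one loop, a time $d$ apart, have a radial separation whose density is at most $n/[2\pi d(n-d)]$. There are $n-d$ such pairs, so each loop has self-energy at most $gn(1+\ln n)/2\pi$. The total is at most $Cg\Lambda N_{\rm TF}$.
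- By Eqn. (19), the interaction with short loops is at most $Cg\Lambda N_{\rm TF}$.

Since $\int(\mu-V)\sigma=g\|\sigma\|_2^2$, the choice of $n$ gives

$$\ln\frac\Xi{\Xi_S}\ge\frac g2\|\sigma\|_2^2-C\varepsilon\mu N_{\rm TF}. \tag{20}$$

The second step is a matching upper bound, obtained by completing a square in the manner of Onsager [16]. Put $\mu_1=\mu+gw(0)/2$ and $\sigma'=(\mu_1+\omega^2m_2/2-V)_+/g$. Since $v*V=V+\omega^2m_2/2$, convexity gives $g\,v*\sigma'\ge(\mu_1-V)_+$. For the density $\hat\rho^L_s$ of the long loops define

$$Y=\int_0^1\Big[\frac g2D(\hat\rho^L_s-\sigma')+\frac12\int(V-\mu_1)_+\,d\hat\rho^L_s\Big]ds.$$

In $\langle e^Y\rangle$ we drop the repulsion between short and long loops. The short loops then give $\Xi_S$. For the long loops, the quadratic terms in $Y-U$ cancel. What remains is the factor $e^{gD(\sigma')/2}$ times an ideal loop gas at zero chemical potential in the potential

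$$W=V-\mu_1+g\,v*\sigma'-\tfrac12(V-\mu_1)_+\ \ge\ \tfrac12(V-\mu_1)_+.$$

By Jensen's inequality in time, the logarithm of its partition function is at most

$$\sum_{n>\ell}\frac{p_n}n\int e^{-nW}\le C\mu\int e^{-V/2\mu}\le CgN_{\rm TF}.$$

The same computation shows that $\Xi$ is finite for every $\mu$, so $N$ is finite too. Moreover $\frac g2D(\sigma')\le\frac g2\|\sigma\|_2^2+C(g+\omega^2)N_{\rm TF}$. Combining these bounds with Eqn. (20),

$$\langle Y\rangle\le\ln\langle e^Y\rangle\le C\varepsilon\mu N_{\rm TF}. \tag{21}$$

This estimate controls the profile of the long loops. Let $\Omega=\{V\le5\mu\}$, whose volume is at most $CgN_{\rm TF}/\mu$. The first term of $Y$ and the Cauchy–Schwarz inequality give

$$\Big\langle\int_\Omega|v*(\hat\rho^L-\sigma')|\Big\rangle\le C\sqrt\varepsilon\,N_{\rm TF}.$$

We may replace $v*\sigma'$ by $\sigma$, because

$$\|v*\sigma'-\sigma\|_1\le\|\sigma'-\sigma\|_1+\sqrt{m_2}\,\|\nabla_x\sigma\|_1\le C\varepsilon N_{\rm TF}.$$

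The second term of $Y$ shows that $\rho_L$ has mass at most $C\varepsilon N_{\rm TF}$ in the region $V>3\mu$. By Chebyshev's inequality, convolution with $v$ moves at most a fraction $C\omega^2m_2/\mu\le C\varepsilon$ of the remaining mass out of $\Omega$. Hence

$$\langle\|v*\hat\rho^L-\sigma\|_1\rangle\le C\sqrt\varepsilon\,N_{\rm TF}+C\varepsilon N_L.$$

The left side bounds $|N_L-N_{\rm TF}|$, so the last term can be absorbed:

$$\big\langle\|v*\hat\rho^L-\sigma\|_1\big\rangle\le C\sqrt\varepsilon\,N_{\rm TF},\qquad |N_L-N_{\rm TF}|\le C\sqrt\varepsilon\,N_{\rm TF}. \tag{22}$$

By Eqn. (19), the short loops add at most $C\Lambda|\Omega|\le C\varepsilon N_{\rm TF}$ inside $\Omega$. This proves Eqn. (9).

The third step counts the short loops. Let $Z_n=\operatorname{Tr}e^{-nh}$, and let $\bar B$ be the time average of a bridge. Since $V$ is a quadratic form,

$$\int_0^nV(r+B_t)\,dt=nV(r+\bar B)+\int_0^nV(B_t-\bar B)\,dt.$$

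The last term is nonnegative, and by Eqn. (16) its mean is at most $n^2(\omega^2+J\kappa)$. Poisson summation gives $\sum_je^{-n\kappa(j+y)^2}=\sqrt{\pi/n\kappa}\,[1+O(n^2\kappa^2)]$, uniformly in $y$, for $n\le\ell$. Therefore

$$Z_n=\mathcal N\,b(nJ)\,n^{-5/2}\,[1+O(n^2\mu^2)]\qquad(n\le\ell). \tag{23}$$

Now insert $1-U\le e^{-U}\le1$ in Eqn. (18), as in [17]. The upper bound is $N_S\le\sum_{n\le\ell}e^{n\mu}Z_n$. In the lower bound, the $n$-th term is reduced by $e^{n\mu}$ times the sum of two energies. The interaction with the other loops is

$$gn\int(v*\rho)(r)\,e^{-nh}(r,r)\,dr\le Cg\Lambda nZ_n+gN_L.$$

The self-energy is at most

$$gn\sum_{1\le d\le n/2}\iint e^{-dh}(r,r')\,v(r-r')\,e^{-(n-d)h}(r',r)\le gn\sum_{1\le d\le n/2}\frac{Z_{n-d}}{2\pi d}\le Cg\Lambda\mathcal Nn^{-3/2}.$$

Here we bounded the kernel of the positive operator $e^{-(n-d)h}$ by the mean of its two diagonal values.

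Summed over $n\le\ell$, the reductions are at most $C\mathcal N(g\Lambda+\mu^{3/2})$. Next use Eqn. (23) and $e^{n\mu}=1+n\mu+O(n^2\mu^2)$. The remainders, and the tails $n>\ell$ of the series in Eqn. (3), are $O(\mathcal N\mu^{3/2})$. Thus

$$N_S=N_c+\chi\mu+O\big(\mathcal N(g\Lambda+\mu^{3/2})\big). \tag{24}$$

Since $\chi\ge c\mathcal N$, Eqns. (22) and (24) prove Eqn. (6).

The fourth step identifies the long loops with the low-energy modes. Such a relation is known for certain mean-field models, but it is delicate in general [18]. Here it follows from two inequalities.

Let $k$ be an integer with $2\le2k\le\ell$, and put $A=e^{-kh}$. In a long loop contributing to $\gamma(r,r)$, switch off all interactions of the first $k$ and the last $k$ legs. This can only increase the weight, and what lies between them is an open path of the kind summed in Eqn. (18). Hence

$$\rho_L(r)\le e^{2k\mu}(A\gamma A)(r,r). \tag{25}$$

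Next, positivity of $\gamma$ gives $\gamma(r,r')\le\frac12[\rho(r)+\rho(r')]$. Any symmetric nonnegative kernel $Q$ therefore satisfies $\operatorname{Tr}Q\gamma\le\int\rho\,(Q1)$. We have $e^{-th}1\le1$, and Jensen's inequality in time gives $\int e^{-th}1\le\int e^{-tV}$. With Eqn. (19) this yields

$$\operatorname{Tr}e^{-th}\gamma\le\int\rho\,(e^{-th}1)\le N_L+C\Lambda\mathcal Nt^{-3/2}\qquad(t\le\ell). \tag{26}$$

Choose $k=\lceil1/E\rceil$, so that $1\le kE\le2$ and $4k\le\ell$. Eqn. (26) gives $\operatorname{Tr}A^2\gamma\le N_L+C\tau N_{\rm TF}$. By Eqn. (25), the density of $A\gamma A$ then differs from $\rho_L$ by at most $C\tau N_{\rm TF}$ in $L^1$. Eqn. (25) with $2k$ in place of $k$ gives $\operatorname{Tr}A^4\gamma\ge e^{-4k\mu}N_L$.

The projection $P$ selects the eigenvalues of $A$ above $e^{-kE}\in[e^{-2},e^{-1}]$. Consequently $(A-P)^2\le C(A^2-A^4)$, and

$$\operatorname{Tr}(A-P)^2\gamma\le C\tau N_{\rm TF}.$$

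By the Cauchy–Schwarz inequality for Hilbert–Schmidt operators, $A\gamma A-P\gamma P$ has trace norm at most $C\sqrt\tau N_{\rm TF}$. So $\|\rho_0-\rho_L\|_1\le C\sqrt\tau N_{\rm TF}$. Together with Eqn. (22) this proves Eqn. (7), because convolution with $v$ preserves the mass of each layer.

At a chemical potential below $\mu$, keep the same $\ell$, $\sigma'$ and $Y$. The upper bound of the second step still holds, and $\Xi\ge\Xi_S$ gives $\langle Y\rangle\le C\mu N_{\rm TF}$. The argument for Eqn. (22) then gives $N_L\le CN_{\rm TF}$. Eqn. (26) and $P\le e^4A^2$ give the stated bound $N_0\le CN_{\rm TF}$.

For Eqn. (8), take instead $k=\lfloor\ell/2\rfloor$, and let $O=\{V>\mu^{3/4}\}$. Eqns. (25) and (26), with the kernel $Q=A1_OA$, give

$$\int_O\rho_L\le CN_{\rm TF}\,\sup_O(A1).$$

The function $\sqrt V$ is a norm. A free path from $r$ therefore stays where $V\ge V(r)/4$, unless $\sup_{t\le k}V(B_t)>V(r)/4$. The Gaussian and Poisson moments give

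$$\mathbb E\,V(B_k)^8\le C\big[(\omega^2k)^8+\kappa^8(Jk+J^8k^8)\big]\le C\mu^8.$$

By Doob's inequality, $A1\le e^{-kV/4}+C(\mu/V)^8\le C\mu^2$ on $O$. Since $g\ge\mu^3$, it follows that $\int_O\rho_L\le C\mathcal N\mu^{3/2}$. The short loops have mass at most $C\Lambda\mathcal N\mu^{9/8}$ outside $O$. With Eqn. (24) this proves Eqn. (8) and completes the proof.

The same estimates decide when the model of [1] applies. If tunnelling is too slow to equilibrate the stack, each layer is a separate gas with its own chemical potential. Such a gas is the central layer of our system with $J=0$ and $\kappa=\mu$. By Eqns. (7) and (22), its condensate and its long loops both contain $(1+o(1))\pi\mu^2/g\omega^2$ atoms.

In the third step, $Z_n$ is now replaced by $(2\sinh(n\omega/2))^{-2}=(n\omega)^{-2}[1+O(n^2\omega^2)]$. The short loops then contain $\omega^{-2}[\zeta(2)+O(\mu\Lambda)]$ atoms, and $\mu\Lambda\le\varepsilon\mu^2/g$. Inverting as before, we find that a layer with mean atom number $N_j$ obeys Eqn. (1) with vanishing relative error as $g\to0$, provided that

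$$\omega\le g,\qquad g\ln^2(1/g)\ll\omega^2N_j-\zeta(2)=O(1).$$

Summed over a Gaussian distribution of $N_j$, Eqn. (1) has onset exponent $3/2$, whereas the equilibrium exponent in Eqn. (11) is $5/2$. The foot of the curve thus distinguishes frozen layers from an equilibrated stack.

For the layers of [1], $g=\sqrt{8\pi}\,a_s/a_z\approx0.3$, with scattering length $a_s\approx5.3\,$nm and layer oscillator length $a_z\approx90\,$nm. Then $\eta$ is of order one. This is consistent with the broad foot that was observed, but it lies outside the asymptotic regime, and we claim no quantitative fit.

In conclusion, we have derived the condensation curve of a trapped layered Bose gas, with interactions and tunnelling, from its many-body Hamiltonian. Repulsion rounds the onset over a range of order $g^{2/3}$ and makes the layers fill in sequence even in full equilibrium. The proof covers a single band and weak, positive-definite forces. It leaves open the phase coherence of the condensate, and the precise behaviour within a relative distance $g\ln(1/g)$ of $T_c$.
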